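# The reaction A+A→A, A+B→A in the critical dimension, with sharp corrections in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tribe and Zaboronski determined the decay of both species on $\mathbb Z^d$, $d\ge3$, for finite reaction rates. We treat all $d\ge2$ and allow instantaneous reactions. In $d=2$ the $B$ density is asymptotic to $C_*t^{-\theta}(\log t)^\alpha$, with an explicit non-universal exponent $\alpha$. This proves behaviour predicted by Rajesh and Zaboronski. In $d=3$ we compute the second term of both densities. In $d\ge4$ we obtain every error exponent below the optimal value $1$.

## 1. Introduction

### The model

Particles of types $A$ and $B$ perform independent simple random walks on $\mathbb Z^d$, with total jump rates $D_A>0$ and $D_B\ge0$. Each pair of $A$ particles at a site coalesces at rate $2\lambda_A$. Each $B$ particle is killed at rate $\lambda_B$ per $A$ particle at its site. We allow $\lambda_A,\lambda_B\in(0,\infty]$, where $\infty$ means instantaneous reaction.

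Let $\xi_t$ and $\eta_t$ be the occupation numbers of $A$ and $B$. Let $\mathcal M$ be the weak closure of the laws of finite sums of independent Bernoulli variables. It contains the deterministic and Poisson laws.

As in [TZ], the $\xi_0(x)$ are i.i.d., not identically zero, with law in $\mathcal M$ and all moments finite. If $\lambda_B=\infty$ we also need $\mathbb P(\xi_0(0)=0)>0$. The field $\eta_0$ is independent of $\xi_0$ and has constant finite mean, which by linearity we normalise to $1$. Put
$$a(t)=\mathbb E\xi_t(0),\qquad b(t)=\mathbb E\eta_t(0).$$
Then $b(t)$ is also the survival probability of a single $B$ particle.

For $i\in\{A,B\}$, the relative jump rate and the reaction rate of an $(i,A)$ pair are
$$r_i=D_A+D_i,\qquad \Lambda_A=2\lambda_A,\qquad \Lambda_B=\lambda_B .$$
Put $m=r_B/r_A$. For $d=2$ put $\theta=2m=1+D_B/D_A$. For $d\ge3$ let $\gamma$ be the escape probability of simple random walk, and put
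$$W_i=\Big(\frac1{\Lambda_i}+\frac1{\gamma r_i}\Big)^{-1},\qquad \theta=\frac{2W_B}{W_A}.$$
In the notation of [TZ], $W_A=2p_A\lambda_A$ and $W_B=p_B\lambda_B$.

### Previous results

The leading asymptotics of $a$ go back to Bramson and Griffeath [BG] and to van den Berg and Kesten [BK1, BK2]. For $d\ge3$ and finite positive rates, Tribe and Zaboronski [TZ, Theorem 2] prove
$$a(t)=\frac{2}{W_At}\big(1+O(t^{-\kappa_1})\big),\qquad b(t)=c_0t^{-\theta}\big(1+O(t^{-\kappa_2})\big).\tag{1}$$
They obtain any $\kappa_1<(d-2)/(3d-4)<1/3$ and some $\kappa_2\le\kappa_1$, with $\kappa_2=1/17$ in $d=3$. They leave infinite rates as a conjecture.

For $d=2$, rate-one walks, instantaneous coalescence and full initial occupation, Lukins, Tribe and Zaboronski [LTZ] prove $a(t)=(\log t+O(\sqrt{\log t}))/(\pi t)$.

For $b$ in $d=2$, Rajesh and Zaboronski [RZ] predicted a power law with non-universal logarithmic corrections, using a non-rigorous renormalisation group calculation. I know of no earlier proof, even of the power $\theta$.

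### New results

For $d=2,3$ define
$$J_d(m)=\int_0^1\!\!\int_0^1\frac{xy^2\,dx\,dy}{\big(m(1-x)+x(1-y)\big)^{d/2}} .$$
Below, $c>0$ is a constant, and $C_*\in(0,\infty)$ depends on the parameters and the initial law. Both theorems hold for finite and infinite rates, with $1/\infty=0$.

**Theorem 1.** *Let $d=2$ and let $\gamma_E$ be Euler's constant. Then*
$$a(t)=\frac1{\pi D_At}\Big(\log(16D_At)+\gamma_E-\frac52+\frac{\pi D_A}{\lambda_A}+O\big((\log t)^{-c}\big)\Big),$$
$$b(t)=C_*\,t^{-\theta}(\log t)^{\alpha}\Big(1+O\big((\log t)^{-c}\big)\Big),$$
*where*
$$\alpha=\theta\Big[\frac32+\log m-\theta J_2(m)+\pi\Big(\frac{D_A+D_B}{\lambda_B}-\frac{D_A}{\lambda_A}\Big)\Big].$$

**Theorem 2.** *(a) Let $d=3$ and $\beta_i=W_i\big(3/(2\pi r_i)\big)^{3/2}$. Then*
$$a(t)=\frac2{W_At}\Big(1-\frac{32}{3}\beta_A\,t^{-1/2}+O(t^{-1/2-c})\Big),$$
$$b(t)=C_*t^{-\theta}\Big(1+2\theta\Big[4\beta_B+\Big(\theta J_3(m)-\frac{32}3\Big)\beta_A\Big]t^{-1/2}+O(t^{-1/2-c})\Big).$$

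*(b) Let $d\ge4$. Then (1) holds with $c_0>0$ for all $\kappa_1,\kappa_2<1$.*

**Two examples in $d=2$.** Elementary integration gives $J_2(1)=\frac12$ and $J_2(\frac12)=\frac{\pi^2}8-\frac12$.

- Take $D_B=D_A$, $\lambda_B=2\lambda_A$ and Poisson initial data. Then $b(t)$ is the probability that a typical $A$ particle has never coalesced, and $b(t)\sim C_*t^{-2}\log t$. This is the time dependence predicted in [KRZ].
- Take $D_B=0$, infinite rates and Bernoulli initial data of density in $(0,1)$. The probability that no coalescing walk has visited the origin by time $t$ is asymptotic to $C_*t^{-1}(\log t)^{2-\log2-\pi^2/8}$.

**Optimality of (b).** Let $a_z,b_z$ correspond to Poisson data of intensity $z$, with $D_B=D_A$ and $\lambda_B=2\lambda_A$, so that $\theta=2$. Raise the intensity from $z$ to $z'$ and count the added particles that have not coalesced. This gives
$$a_{z'}(t)-a_z(t)\ge(z'-z)b_{z'}(t)\ge ct^{-2}.$$
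So (1) can hold with $\kappa_1>1$ for at most one $z$.

**Method.** The exponent $\alpha$ depends on the second term of the killing rate $-b'/b$, so a leading-order rate equation is not enough. We instead close the hierarchy of correlation functions at the pair level. The resulting Volterra equation for the reaction rate is inverted by a renewal identity. The main extra difficulty in $d=2$ is to control the $A$ particles conditionally on the rare event that $B$ survives.

Tracing a reacting pair backwards in time comes from [BK1], and the use of negative dependence comes from [BK2, TZ]. Our centred correlation functions are analogous to the $v$-functions of [DP].

## 2. A priori estimates

Until the end of Section 6, all rates are finite. A rate that is infinite in the theorems is replaced by a parameter ranging over $[1,\infty)$, and **all estimates are uniform in such parameters**. Estimates concerning only $A$ particles depend on the initial law only through $\mathbb P(\xi_0(0)\ge1)$. Constants $c,C$ may change from line to line.

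Put $g(t)=\log(e+t)$ if $d=2$, and $g(t)=1$ if $d\ge3$. Let $p_t(x)$ be the rate-one heat kernel. We use standard random walk estimates [LL]. In particular, $p_t(0)$ is decreasing, $p_t(x)\ge ct^{-d/2}$ when $|x|\le C\sqrt t$ and $t\ge c$, and
$$\begin{gathered}p_t(0)=\Big(\frac d{2\pi t}\Big)^{d/2}\big(1+O(\min(1,t^{-1}))\big),\qquad p_t(x)\le \frac{Ce^{-c|x|/\sqrt{1+t}}}{(1+t)^{d/2}},\\ \|p_t(\cdot-x)-p_t\|_1\le C|x|t^{-1/2}.\end{gathered}\tag{2}$$
In $d=2$, the classical elliptic integral formula gives $\int_0^\infty e^{-zt}p_t(0)\,dt=\pi^{-1}\log(8/z)+o(1)$ as $z\downarrow0$. Together with (2), this yields
$$\int_0^tp_v(0)\,dv=\pi^{-1}\big(\log (8t)+\gamma_E\big)+O(1/t).\tag{3}$$

### Two particles

Let $h^i_t(x)$ be the probability that an isolated $(i,A)$ pair at separation $x$ reacts by time $t$. Put
$$q_i(t)=1-h^i_t(0),\quad Q_i=\Lambda_iq_i,\quad p^i(t)=p_{r_it}(0),\quad W_i(t)=\Big(\Lambda_i^{-1}+\int_0^tp^i\Big)^{-1}.$$
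Then $W_i(t)\asymp1/g(t)$ for $t\ge1$, and $W_i(t)\to W_i$ if $d\ge3$. Duhamel's formula gives
$$h^i_t(x)=\int_0^tp_{r_iv}(x)Q_i(t-v)\,dv,\qquad\text{hence}\qquad Q_i/\Lambda_i+p^i*Q_i=1,\tag{4}$$
where $*$ is convolution in time.

**Lemma 1.** *For $t\ge1$ we have $Q_i(t)\asymp1/g(t)$, and*
$$Q_i(t)=W_i(t)\Big(1+O\Big(\frac{t^{1-d/2}}{g(t)}\Big)\Big),\qquad \|h_t^i\|_1=\int_0^tQ_i\le \frac{Ct}{g(t)}.$$
*Moreover $\|h^i_t\|_2^2=o(t/g(t))$, and $h^i_t(x)\ge ct^{1-d/2}/g(t)$ for $|x|\le\sqrt{dt}$.*

*Proof.* Both $Q_i$ and $p^i$ decrease. So (4) gives $Q_i(t)\le W_i(t)$ and $\int_0^1Q_i\le1/p^i(1)$. Hence $\int_0^tQ_i\le Ct/g(t)$. At time $2t$, (4) gives
$$1\le Q_i(t)/W_i(t)+p^i(t)\int_0^tQ_i.$$
These bounds and monotonicity prove the assertions about $Q_i$.

Splitting the integral in (4) at $t/2$ gives $\|h_t^i\|_2\le Cg(t)^{-1}\int_0^t(1+v)^{-d/4}dv$, which implies the $\ell^2$ bound. Restricting the integral to $v\ge t/2$ gives the lower bound. ∎

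### Couplings and negative dependence

We use two standard constructions of $\xi$.

*Ordering.* Give each initial particle an independent free path, and order the particles. Remove a particle at rate $2\lambda_A$ per surviving earlier particle at its site. Later particles do not affect earlier ones, and $\xi$ is dominated by the free walks.

*Blocks.* Regard a particle as the block of initial particles that have merged into it. Restricting the blocks to a subset of the initial particles gives the process started from that subset. In particular, $\xi$ is monotone in $\xi_0$.

Let $a^*(t)$ be the supremum of $a(t)$ over the initial conditions $\xi_0\equiv n$, $n\ge1$. By monotonicity, $\mathbb E\xi_t(x)\le a^*(t)$ for every initial condition.

**Lemma 2.** *For $t\ge1$, $a(t)\asymp a^*(t)\asymp g(t)/t$.*

*Proof.* For the lower bound, thin $\xi_0$ to a Bernoulli field of density $z=cg(t)/t$. For small $c$, a given particle merges by time $t$ with probability at most $z\|h_t^A\|_1\le1/2$. So $a(t)\ge z/2$.

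For the upper bound, take $\xi_0\equiv n$ and use the pairing argument of [BG]. Since $a'\le-\lambda_Aa(a-1)$, we have $a(1)\le C$. For $t\ge1$, let $R$ be the least positive integer with $R^da(t)\ge2$. Then $R^da(t)\le C$.

Tile space by cubes of side $R$ and pair up the particles within each cube. There is on average at least half a pair per cube. By Lemma 1, each pair lies in one block after a further time $R^2$ with probability at least $cR^{2-d}/g(R^2)$. Therefore
$$a(t+R^2)\le a(t)-\frac{c\,a(t)^2R^2}{g(R^2)},\qquad\text{so}\qquad \frac1{a(t+R^2)}\ge\frac1{a(t)}+\frac{cR^2}{g(R^2)}.$$
Iterating from time $1$ gives times $t_{j+1}=t_j+R_j^2$ with $1/a(t_j)\ge c(t_j-1)/g(t_j)$.

Let $t\in[t_j,t_{j+1}]$. If $t_j\ge t/2$, the upper bound follows. Otherwise $R_j^2\ge t/2$, and $a(t)\le CR_j^{-d}\le C/t$. ∎

We quote the following result, which builds on [BK2].

> **[TZ, Proposition 3 and Corollary 4].** If the $\xi_0(x)$ are independent with laws in $\mathcal M$, then $(\xi_t(x))_x$ is negatively associated, and the $k$-th factorial moment of $\xi_t(x)$ is at most $k!\,(\mathbb E\xi_t(x))^k$.

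This includes deterministic initial configurations, so it can be applied after conditioning on the past.

**Lemma 3.** *For such initial conditions, the mixed factorial moments of $\xi_t$ of total order $n$ are at most $n!\,a^*(t)^n$. For large $t$ and $f\ge0$,*
$$\operatorname{Var}\langle\xi_t,f\rangle\le Ca^*(t)\|f\|_2^2.$$
*If also $\|f\|_1=1$ and $\|f\|_\infty\le a^*(t)$, then*
$$\mathbb P\Big(|\langle\xi_t-\mathbb E\xi_t,f\rangle|>z\sqrt{a^*(t)\|f\|_\infty}\Big)\le Ce^{-z}.$$

*Proof.* The first two claims follow directly from the quoted result. If $a^*\le1/4$ and $|h|\le1$, expansion in factorial moments gives
$$\mathbb Ee^{h(\xi_t(x)-\mathbb E\xi_t(x))}\le e^{Ca^*h^2}.$$
Negative association then gives $\mathbb Ee^{h\langle\xi_t-\mathbb E\xi_t,f\rangle}\le e^{Ca^*h^2\|f\|_\infty}$ whenever $|h|\,\|f\|_\infty\le1$. Take $h=\pm(a^*\|f\|_\infty)^{-1/2}$. ∎

### A doubling bound for $b$

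Let $Y$ be the free path of a $B$ particle started at the origin. Let $\mathcal S_t$ be the event that this particle is alive at time $t$.

**Lemma 4.** *For $t\ge1$, $b(t)\ge ct^{-C}$ and $b(t/2)\le Cb(t)$.*

*Proof.* Put $\vartheta=2^{1/M}-1$, with $M$ a positive integer. Given the past and $\mathcal S_t$, the probability of death during $[t,(1+\vartheta)t]$ is at most
$$Z=\sum_x\xi_t(x)h^B_{\vartheta t}(x-Y_t).$$
Condition on $Y$ and on the past at time $t/2$. By Lemmas 1–3, we can fix $M$ so that for large $t$ the conditional mean of $Z$ is at most $1/4$. Its conditional variance is $o(1)$, uniformly in the conditioning. Thus $\mathbb P(\mathcal S_{t/2},Z>1/2)\le o(1)b(t/2)$, and
$$b(2^{1/M}t)\ge\tfrac12\big(b(t)-o(1)\,b(t/2)\big).\tag{5}$$
Consequently, for each $R\ge1$ there is $T(R)$ with the following property.

$(*)$ If $T\ge T(R)$ and $b(T/2)\le Rb(T)$, then $b(t_{j+1})\ge b(t_j)/4$ for all $j\ge0$, where $t_j=2^{j/M}T$.

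Indeed, the earlier steps of the induction give $b(t_j/2)\le R4^Mb(t_j)$, and (5) gives the next step.

To start the induction, take $T=T(2)$. We condition on an event of positive probability under which $B$ survives to time $T$ with probability at least $1/2$.

- If $\mathbb P(\xi_0(0)=0)>0$, require a large ball around the origin to be initially empty.
- Otherwise $\lambda_B$ is fixed. The particle dies when $\lambda_B\int_0^t\xi_v(Y_v)\,dv$ exceeds an independent exponential variable. Require this variable to be large.

The proof of (5) is unchanged under either conditioning, with the same $o(1)$. Applying $(*)$ to the conditioned process gives $b(t)\ge ct^{-2M}$.

Now take $R=2\cdot4^M$. The lower bound just proved forces $b(T/2)\le Rb(T)$ for some $T=2^jT(R)$ with $j\le C$. A second application of $(*)$ gives the doubling bound. ∎

## 3. Correlation functions

### The hierarchy

A *list* $K$ is a finite set of labels with types, at most one of type $B$. We write $K+i$ and $K-i$ for adding and removing a label, and often name a list by its types.

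Let $\rho_K(t;\mathbf x)$ be the expected number of ways to choose distinct particles of these types at the sites $(x_j)_{j\in K}$. Let $F_K$ be $\rho_K$ divided by $a(t)$ for each $A$ label and by $b(t)$ for the $B$ label. Thus $F_\emptyset=F_{\{j\}}=1$.

We use the following operators.

- $L$ generates independent walks of the coordinates, and $P_v=e^{vL}$.
- $V_{jl}=\Lambda_A\mathbf 1_{x_j=x_l}$ for an $AA$ pair, and $V_{jl}=\Lambda_B\mathbf 1_{x_j=x_l}$ for an $AB$ pair. $V_K$ is the sum over all pairs in $K$.
- For $i\in K$, let $i'$ be a new label of type $A$, and put $\mathcal C_iF_K=\lambda_iF_{K+i'}|_{x_{i'}=x_i}$. The same notation is used for other families of functions.

The generator gives $\partial_t\rho_K=(L-V_K)\rho_K-\sum_{i\in K}\mathcal C_i\rho_K$. Define
$$k_i=\mathcal C_iF_{\{i\}},\qquad w_A=2k_A,\qquad w_B=k_B .$$
Then $w_i=\Lambda_iF_{iA}(t;0,0)$, $a'=-k_Aa^2$ and $b'=-k_Bab$. The hierarchy becomes
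$$\partial_tF_K=(L-V_K)F_K-a\sum_{i\in K}(\mathcal C_i-k_i)F_K.\tag{6}$$

From now on $t$ is large, and constants may depend on the sizes of the lists. We have
$$F_K\le C,\qquad V_{jl}F_K\le\frac Cg\mathbf 1_{x_j=x_l},\qquad \mathcal C_iF_K\le\frac Cg,\qquad k_i\le\frac Cg.\tag{7}$$
For the first bound, use Lemmas 2 and 3. If $B$ is present, first condition on $Y$ and the past at time $t/2$, and then use Lemma 4. The other bounds follow from $\rho_K(t)\le e^{(t/2)(L-V_K)}\rho_K(t/2)$, by retaining only the killing of the coincident pair and using Lemma 1.

For disjoint $I,J$, define the centred and partially centred functions
$$E_K=\sum_{K'\subset K}(-1)^{|K\setminus K'|}F_{K'},\qquad H_{I|J}=\sum_{J'\subset J}(-1)^{|J\setminus J'|}F_{I\cup J'}=\sum_{I'\subset I}E_{I'\cup J}.$$
Note that $E_{\{j\}}=0$. Taking alternating sums in (6) gives
$$\partial_tE_K=LE_K-S_K-a\sum_{i\in K}(\mathcal C_i-k_i)H_{i|K-i},\qquad S_K=\sum_{\{j,l\}\subset K}V_{jl}H_{jl|K-j-l}.\tag{8}$$
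Here $\mathcal C_iH_{i|J}=\lambda_iH_{ii'|J}|_{x_{i'}=x_i}$.

### Scales and norms

Put $\kappa=1/2$ if $d\le3$, and fix any $\kappa\in[1/2,1)$ if $d\ge4$. Set
$$\varepsilon(t)=\begin{cases}1/\log t,&d=2,\\ t^{-\kappa},&d\ge3,\end{cases}\qquad \sigma=\frac{1+\kappa}2,\qquad\nu=\frac{1-\kappa}2 .$$
Then $t^{1-d/2}/g\le C\varepsilon$. For a parameter $0<\mu\le1/(10d)$, on which constants may depend, put
$$u=\varepsilon^\mu,\qquad s=ut,\qquad\delta=\varepsilon u^{-d}\le\varepsilon^{9/10}.$$
Note that $g(s)\asymp g(t)$.

For $\phi:\mathbb Z^d\to\mathbb R$ define
$$\|\phi\|_t=\sup_{\mathcal Q}\,(R^2/t)^\sigma R^{-d}\sum_{x\in\mathcal Q}|\phi(x)|,$$
where $\mathcal Q$ ranges over lattice cubes of side $1\le R\le\sqrt t$. This norm is translation invariant and is at most $\|\phi\|_\infty$. Replacing $t$ by a comparable time changes it by a bounded factor. By (2),
$$\|p_v\|_t\le Ct^{-\sigma}(1+v)^{\sigma-d/2}.\tag{9}$$

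Let $\Phi$ be a function of $(x_j)_{j\in K}$, and let $J\subset K$. Write $\Phi=O_J(z)$ if $|\Phi|\le\sum_{l\in J}\Phi_l$, where each $\Phi_l\ge0$ has two properties:

- it is invariant under simultaneous translation of all coordinates;
- as a function of $x_l$, its $\|\cdot\|_t$ norm is at most $Cz$, uniformly in the other coordinates.

We need two estimates for these norms.

**Smoothing estimate.** For $|K|\ge2$,
$$\Phi=O_K(z)\quad\Longrightarrow\quad\|P_v\Phi\|_\infty\le C(1+t/v)^\sigma z.\tag{10}$$
It suffices to take $v\le t$. By (2), the kernel of a mobile particle is at most a constant times a mixture of uniform laws on cubes of side $\max(1,\lfloor\sqrt v\rfloor)$. Averaging $\Phi_l$ over $x_l$ first gives (10). If $l$ is an immobile $B$, use translation invariance to average $x_l$ over such a cube, at the cost of doubling the cubes of the other coordinates.

**Contact estimate.** Let $U_v$ be the semigroup of $L$ minus some of the pair potentials. For $j\ne l$ there is $\psi$ with $\|\psi\|_t\le C\varepsilon u^\nu$ such that
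$$\frac1g\int_0^sU_v\mathbf 1_{x_j=x_l}\,dv\le\psi(x_j-x_l),\qquad \lambda_i\int_0^s\big(U_v\mathbf 1_{x_j=x_l}\big)\big|_{x_{i'}=x_i}dv\le\psi(x_j-x_l).\tag{11}$$
In the second inequality we assume that $U$ includes $V_{ii'}$.

For the first inequality, drop all killing. For the second, retain only $V_{ii'}$, and only during $[0,v/2]$. The integrand, including $\lambda_i$, is then at most a mixture of translates of $p_{(D_j+D_l)v/2}$, with total mass at most $Q_i(v/2)$. In both cases, (9) and Lemma 1 bound the norm by
$$\frac{Ct^{-\sigma}}{g}\int_0^s(1+v)^{\sigma-d/2}\,dv .$$
This has order $\varepsilon u^{3/4}$ for $d=2$, $\varepsilon u^{1/4}$ for $d=3$, and $\varepsilon t^{-\nu}$ for $d\ge4$. Each is at most $C\varepsilon u^\nu$.

**Order of the argument.** The equations for lists without $B$ form a closed system. Sections 4–6 are applied first to these lists. This proves the assertions about $a$, uniformly over $\xi_0\equiv n$. In particular,
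$$a(t),\ a^*(t)=\frac{\log t+O(1)}{\pi D_At}\qquad(d=2).\tag{12}$$
The same sections are then applied to lists containing $B$. Only this second pass uses (12).

## 4. Concentration conditionally on survival

**Lemma 5.** *If $K$ has $n\ge1$ labels of type $A$ and $s'\asymp s$, then $\|P_{s'}E_K(t)\|_\infty\le C\delta^{n/2}$. The same holds for $E_K(t-s)$.*

*Proof.* The second assertion follows from the first, because the scales at times $t$ and $t-s$ are comparable.

Let $f$ be a probability density with $\|f\|_\infty\le Cs^{-d/2}$. Then $\|f\|_\infty/a\le C\delta u^{d/2}$. Put
$$X_f=a^{-1}\langle\xi_t(Y_t+\cdot),f\rangle-1,\qquad\bar{\mathbb P}=\mathbb P(\,\cdot\mid\mathcal S_t).$$
We first prove that, for every $n$,
$$\mathbb E|X_f|^n+\bar{\mathbb E}|X_f|^n\le C\delta^{n/2}.\tag{13}$$

Call a quantity *negligible* if it is $O(\varepsilon^M)$ for every $M$. By (7), all moments of $X_f$ are bounded under both measures. By Cauchy–Schwarz, it suffices to show that $\{|X_f|>\sqrt\delta\}$ has negligible probability under both.

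Under $\mathbb P$, Lemma 3 gives the bound $C\exp(-cu^{-d/4})$, which is negligible. If $d\ge3$, it remains negligible after division by $b(t)\ge ct^{-C}$. It remains to treat $\bar{\mathbb P}$ for $d=2$.

Put $t_1=t\varepsilon^4$. Lemma 4 gives $b(t_1)/b(t)\le\varepsilon^{-C}$. It therefore suffices to show that
$$\mathbb P(\mathcal S_{t_1},\,|X_f|>\sqrt\delta)/b(t_1)$$
is negligible.

*Upper tail.* Condition on $Y$ and on the past at time $t_1$. By (12), the conditional mean of $X_f$ is at most $a^*(t-t_1)/a(t)-1\le C\varepsilon$. Now apply Lemma 3.

*Lower tail.* Put $R=\sqrt{t_1}\log t=\varepsilon\sqrt t$. Order the $A$ particles by initial position: first the *outer* particles, with $|x|>4R$; then the *inner* particles, with $|x|\le2R$; then the rest.

Let $\xi^{\rm out}\le\xi$ be the process of outer particles. Let $\mathcal S'$ be the event that $B$ survives to time $t_1$ in the system of inner particles alone. Then $\xi^{\rm out}$ is independent of $(\mathcal S',Y)$.

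Outside an event of probability $Ce^{-c\log^2t}$, the following hold throughout $[0,t_1]$:

- $|Y|\le R$;
- the inner free paths stay in $\{|x|<3R\}$;
- no other free path enters $\{|x|\le R\}$;
- no outer free path enters $\{|x|\le3R\}$.

When they hold, $\mathcal S_{t_1}$ and $\mathcal S'$ agree. The exceptional probability is negligible even after division by $b(t_1)$.

Next we bound the mean of $\xi^{\rm out}$. In the block construction, $\xi_t-\xi_t^{\rm out}$ counts the blocks all of whose members start in $\{|x|\le4R\}$. Give each initial particle the weight $1/(\text{size of its block at time }t)$. By translation invariance, the expected weight per initial site is $a(t)$. Hence
$$\sum_x\big(a(t)-\mathbb E\xi^{\rm out}_t(x)\big)\le CR^2a(t).$$
For every translate $f'$ of $f$, it follows that $\mathbb E\langle\xi_t^{\rm out},f'\rangle\ge a(1-C\varepsilon^2/u)$. By Lemma 3, the probability that $\langle\xi^{\rm out}_t,f'\rangle<a(1-\sqrt\delta)$ is negligible, uniformly in the translate. Independence from $(\mathcal S',Y)$ completes the proof of (13).

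Finally, let $f_1,\dots,f_n$ be the heat kernels of the $A$ coordinates. If $K$ has no $B$, Möbius inversion over partitions $\Pi$ of $\{1,\dots,n\}$ shows that $P_{s'}E_K$ is the expectation of
$$\sum_\Pi\ \prod_{\{j\}\in\Pi}X_{f_j}\prod_{\substack{S\in\Pi\\|S|\ge2}}(-1)^{|S|-1}(|S|-1)!\;a^{-|S|}\Big\langle\xi_t(Y_t+\cdot),\prod_{j\in S}f_j\Big\rangle .$$
If $K$ contains $B$, it is an average of differences $\bar{\mathbb E}-\mathbb E$ of such expressions. A factor with $|S|\ge2$ has modulus at most $C\delta^{|S|-1}(1+X_{f_j})$, for any $j\in S$. Since $|S|-1\ge|S|/2$, Hölder's inequality and (13) prove the lemma. ∎

## 5. Closing the hierarchy

### Covariances between two groups

For disjoint lists $I,J$, put $G_{I,J}=F_{I\cup J}-F_IF_J$. In $\mathcal C_iG_{I,J}$, the new label joins the group containing $i$. For functions of two groups, use the norm
$$[\![\Phi]\!]=\sup_{\mathbf x}\big\|z\mapsto\Phi(\mathbf x_I,\mathbf x_J+z)\big\|_t .$$
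Put
$$N_n(t)=\max_{|I|+|J|\le n}\ \max_{i\in I\cup J}\Big([\![G_{I,J}]\!]+g\,[\![\mathcal C_iG_{I,J}]\!]\Big).$$
Say that $(\mathrm H_\zeta)$ holds if $N_n=O(\varepsilon^\zeta)$ for every $n$. By (7), $(\mathrm H_0)$ holds.

**Lemma 6.** *For lists without $B$, $(\mathrm H_\zeta)$ holds for every $\zeta<1$. If $\|E_{AB}(t)\|_t=O(\varepsilon^{\zeta_0})$ with $\zeta_0\le1$, then $(\mathrm H_\zeta)$ holds for all lists and every $\zeta<\zeta_0$.*

Here and below, pair functions are viewed as functions of the separation.

*Proof.* By (6), the function $G=G_{I,J}$ satisfies
$$\partial_tG=(L-V_I-V_J)G-\sum_{j\in I,\,l\in J}V_{jl}F_{I\cup J}-a\sum_{i\in I\cup J}(\mathcal C_i-k_i)G.\tag{14}$$
Apply Duhamel's formula on $[t-s,t]$ with $U_v=e^{v(L-V_I-V_J)}$. This semigroup commutes with translations of the group $J$, so it contracts $[\![\cdot]\!]$.

By (7) and (11), the middle term of (14) contributes at most $C\varepsilon$. The last term contributes at most $Cu\sup_{[t/2,t]}N_n$.

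For the initial term, use
$$G=\sum_{\emptyset\ne I'\subset I}\ \sum_{\emptyset\ne J'\subset J}\big(E_{I'\cup J'}-E_{I'}E_{J'}\big).$$
Every list of size at least two, except $AB$, has at least two $A$ labels. Lemma 5 and (10) therefore give
$$\|P_{s/3}G(t-s)\|_\infty\le C\Theta,\qquad\Theta=\delta+u^{-\sigma}\varepsilon^{\zeta_0}.$$
The second summand of $\Theta$ is absent for lists without $B$.

The positive kernel $U_{s/3}(P_{s/3}-U_{s/3})$ has mass at most $P_{s/3}(1-U_{s/3}1)$. A union bound over pairs bounds this by $Cs^{-d/2}\max_i\|h^i_{s/3}\|_1\le C\delta$. Since $G$ is bounded,
$$\|U_{2s/3}G(t-s)\|_\infty\le C\Theta.$$

To estimate $\mathcal C_iG$, apply the same formula after adding $i'$, set $x_{i'}=x_i$, and multiply by $\lambda_i$. The kernel $\lambda_iU_v$ then has mass at most $Q_i(v)$. The three contributions are:

- initial term: at most $CQ_i(s/3)\Theta\le C\Theta/g$;
- middle term: at most $C\varepsilon/g$, by (7) and (11);
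- last term: at most $Ct^{-1}\big(\int_0^sQ_i\big)\sup N_{n+1}\le(Cu/g)\sup N_{n+1}$.

Thus
$$N_n(t)\le C\Theta+Cu\sup_{[t/2,t]}N_{n+1}.$$
Iterate $\lceil1/\mu\rceil$ times and finish with $(\mathrm H_0)$. This gives $N_n\le C\Theta$. Since $\mu$ may be arbitrarily small, the lemma follows. ∎

### The collision terms

**Lemma 7.** *We have $w_i(t)=W_i(t)(1+O(\sqrt u))$. Suppose further that $(\mathrm H_\zeta)$ holds, with $0\le\zeta<1$. Let $|K|\ge2$, and let $K$ have $n$ labels of type $A$. Then*
$$E_K(t)=P_sE_K(t-s)+O_K(u^\nu\varepsilon^\zeta),\tag{15}$$
*and*
$$\begin{aligned}\partial_tE_K={}&LE_K-S_K-nak_AE_K-\mathbf 1_{B\in K}\,ak_BE_{K^A}\\&+t^{-1}O_K\Big(u^\nu\varepsilon^\zeta+\|P_sE_{K+A}(t-s)\|_\infty\Big).\end{aligned}\tag{16}$$
*Here $K^A$ is $K$ with its $B$ label changed to type $A$.*

*Proof.* **Step 1: the pair kernel.** Let $U$ be the killed semigroup of the pair $\{i,i'\}$. Put $s_0=us$ and $\hat k_i=\lambda_iq_i(s_0)$. We claim that
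$$\big\|\lambda_iU_s((0,0),\cdot)-\hat k_iP_s((0,0),\cdot)\big\|_1\le C\sqrt u/g.\tag{17}$$
By Lemma 1 and (2), both $Q_i(s_0)$ and $Q_i(s)$ equal $W_i(t)(1+O(u))$. So replacing $\lambda_iU_s$ by $\lambda_iU_{s_0}P_{s-s_0}$ costs $O(u/g)$.

Since $L|\mathbf x|^2=r_i$, the second moment of $\lambda_iU_{s_0}((0,0),\cdot)$ is at most $r_i\int_0^{s_0}Q_i\le Cs_0/g$. By Cauchy–Schwarz, its first absolute moment is at most $C\sqrt{s_0}/g$. The measure $\hat k_iP_{s_0}((0,0),\cdot)$ has the same mass and satisfies the same bound. The last estimate in (2) now gives (17).

**Step 2: the reaction rate.** By (6) and (7), $\partial_tF_{ii'}=(L-V_{ii'})F_{ii'}+O(1/t)$. Duhamel's formula, (17) and Lemma 5 give
$$k_i=\hat k_iP_sF_{ii'}(t-s)(0,0)+O(\sqrt u/g)=\hat k_i+O(\sqrt u/g).\tag{18}$$
Since $(\Lambda_i/\lambda_i)\hat k_i=Q_i(s_0)$, this proves the first assertion.

**Step 3: adding centred particles.** Let $J\neq\emptyset$, and let $I$ be empty or equal to $\{i,i'\}$. Fix $l\in J$. In the definition of $H_{I|J}$, pair the terms with and without $l$. Since $F_{M+l}-F_M=G_{M,\{l\}}$, we obtain $H_{I|J}=O_J(\varepsilon^\zeta)$.

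Taking alternating sums in (6) gives
$$\partial_tH_{I|J}=(L-V_I)H_{I|J}+\mathcal R_1+\mathcal R_2 .$$
Here $\mathcal R_1$ collects the remaining pair potentials. By (7), $|\mathcal R_1|$ is at most $C/g$ times a sum of indicators $\mathbf 1_{x_j=x_{j_1}}$ with $j_1\in J$ and $j\ne j_1$.

The term $\mathcal R_2$ is the alternating sum of the terms $-a(\mathcal C_j-k_j)F_M$, where $M=I\cup J'$, $J'\subset J$ and $j\in M$. There are two cases.

- If $j\in J$, then $(\mathcal C_j-k_j)F_M=(\mathcal C_j-k_j)G_{M-j,\{j\}}$.
- If $j\in I$, pairing the terms with and without $l$ produces terms of the form $(\mathcal C_j-k_j)G_{M,\{l\}}$.

So $(\mathrm H_\zeta)$ gives $\mathcal R_2=t^{-1}O_J(\varepsilon^\zeta)$.

Apply Duhamel's formula on $[t-s,t]$. The coordinates in $J$ move freely, so each kernel preserves $O_J$ bounds, multiplying them by its total mass. Use (11) for $\mathcal R_1$. For $I=\emptyset$ this proves (15). For $I=\{i,i'\}$, use also $\int_0^sQ_i\le Cs/g$ and (17) to obtain
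$$\mathcal C_iH_{i|J}(t)=\hat k_i\,P_sH_{ii'|J}(t-s)\big|_{x_{i'}=x_i}+g^{-1}O_J(u^\nu\varepsilon^\zeta).$$

**Step 4: conclusion.** Take $J=K-i$ and expand
$$H_{ii'|J}=E_J+E_K+E_{J+i'}+E_{K+i'}.$$
Apply (15) to the first three terms, noting that $E_J=0$ if $|J|=1$. These terms are $O_K(\varepsilon^\zeta)$, so (18) lets us replace $\hat k_i$ by $k_i$ in them. Subtracting $k_iH_{i|J}=k_i(E_J+E_K)$ leaves
$$(\mathcal C_i-k_i)H_{i|J}=k_iE_{J+i'}\big|_{x_{i'}=x_i}+g^{-1}O_K\Big(u^\nu\varepsilon^\zeta+\|P_sE_{K+A}(t-s)\|_\infty\Big).$$
Substitution in (8) gives (16). ∎

### The pair equations

Put $\Gamma_i=-E_{iA}$, and let $\Delta$ be the generator of the rate-one walk.

**Proposition 8.** *We have*
$$\begin{aligned}\partial_t\Gamma_A&=r_A\Delta\Gamma_A+w_A\mathbf 1_{0}-2ak_A\Gamma_A+e_A/t,\\ \partial_t\Gamma_B&=r_B\Delta\Gamma_B+w_B\mathbf 1_{0}-ak_A\Gamma_B-aw_B\Gamma_A+e_B/t,\end{aligned}\tag{19}$$
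*with $\|e_i(t)\|_t\le C\varepsilon^y$. For $d\le3$ this holds with some $y\in(1,2)$. For $d\ge4$ it holds with every $y<1$.*

*Proof.* These equations are (16) for $|K|=2$, so only the error bound needs proof.

Fix a large $t_0$ and put $\chi(\tau,t)=a(t)/a(\tau)$. The integrating factor for the term $-nak_AE_K$ is $\chi(\tau,t)^n\le\chi(\tau,t)$. By Lemma 2 and $\sigma<1$, for $0\le z<1/\kappa$,
$$\chi(t_0,t)+\int_{t_0}^t\chi(\tau,t)\Big(1+\frac\tau{t-\tau}\Big)^\sigma\varepsilon(\tau)^z\,\frac{d\tau}\tau\le C\varepsilon(t)^z.\tag{20}$$
By (10), the initial value and any source of size $t^{-1}O_K(\varepsilon^z)$ therefore contribute $O(\varepsilon^z)$ in supremum norm to the solution of (16).

**Step 1: $(\mathrm H_\zeta)$ for all $\zeta<1$.** For lists without $B$ this is Lemma 6. Suppose $(\mathrm H_\zeta)$ holds for all lists, and integrate (16) for $K=AB$.

Since $\chi(\tau,t)w_B(\tau)\le C/g(t)$, estimate (9) shows that the source $w_B\mathbf 1_0$ contributes $O(\varepsilon)$ in the norm $\|\cdot\|_t$. Lemma 6 gives $\|E_{AA}\|_t\le C\delta$, and Lemma 5 gives $\|P_sE_{AAB}(t-s)\|_\infty\le C\delta$. Hence
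$$\|E_{AB}(t)\|_t\le C\varepsilon^{\min(\zeta+\nu\mu,\;1-d\mu)}.$$
Start from $\zeta=0$ and alternate this bound with Lemma 6. Finitely many steps reach any $\zeta<1-d\mu$. Since $\mu$ is arbitrary, $(\mathrm H_\zeta)$ holds for every $\zeta<1$. With Lemma 5, this proves the proposition for $d\ge4$.

**Step 2: the extra gain for $d\le3$.** Fix
$$\mu=\frac1{10d},\qquad \zeta=1-\frac{\nu\mu}2,\qquad y=1+\frac{\nu\mu}2.$$
Then $u^\nu\varepsilon^\zeta+\delta^{3/2}\le2\varepsilon^y$. By Lemma 5, this gives the bound on $e_A$. By (15), it also gives $E_{AAA}=O_{AAA}(\varepsilon^y)$.

For $e_B$, it remains to show that $\|P_{s'}E_{AAB}(t)\|_\infty\le C\varepsilon^y$ for $s'\asymp s$. Integrate (16) for $K=AAB$. The list $K+A$ has three $A$ labels. So, by Lemma 5 and (20), everything except $S_K$ contributes $O(\varepsilon^y)$.

Each term of $S_K$ has modulus at most $2\cdot\mathbf 1_{x_i=x_j}|\mathcal C_iG_{\{i\},\{l\}}|$, where $j$ has type $A$. Bound the heat kernel of $j$ by its supremum, and apply (10) to the other two coordinates. This gives
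$$\|P_{s'+t-\tau}S_K(\tau)\|_\infty\le Cs^{-d/2}u^{-\sigma}\varepsilon(\tau)^\zeta/g(\tau).$$
The integral over $\tau\in[t_0,t]$ is at most $C\delta\varepsilon^\zeta\le C\varepsilon^y$. ∎

## 6. Proof of Theorems 1 and 2

Take $y$ as in Proposition 8. For $d\le3$ we may decrease it, keeping $y>1$.

### A Volterra equation

Solve (19) from time $t_0$, using (10) and (20) for the errors. Uniformly in $x$,
$$\Gamma_A(t,x)=\int_{t_0}^t\chi(\tau,t)^2w_A(\tau)\,p_{r_A(t-\tau)}(x)\,d\tau+O(\varepsilon^y).$$
Insert this in the corresponding formula for $\Gamma_B$. The exact identity $\Gamma_i(t,0)=1-w_i(t)/\Lambda_i$ then gives
$$\frac{w_i(t)}{\Lambda_i}+\int_{t_0}^tp^i(t-\tau)w_i(\tau)\,d\tau=1+\phi_i(t)+O(\varepsilon^y),\tag{21}$$
where
$$\begin{aligned}\phi_A(t)={}&\int_{t_0}^t\big(1-\chi(\tau,t)^2\big)w_A(\tau)p^A(t-\tau)\,d\tau,\\ \phi_B(t)={}&\int_{t_0}^t\big(1-\chi(\tau,t)\big)w_B(\tau)p^B(t-\tau)\,d\tau\\&+a(t)\int_{t_0}^t\!\int_{t_0}^\tau w_B(\tau)w_A(\tau')\chi(\tau',\tau)^2\,p_{r_B(t-\tau)+r_A(\tau-\tau')}(0)\,d\tau'\,d\tau.\end{aligned}$$

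We claim that $\phi_i=f_i\varepsilon+O(\varepsilon^y)$, with the following coefficients.

| | $f_A$ | $f_B$ |
|---|---|---|
| $d=2$ | $3/2$ | $1+\theta J_2(m)$ |
| $d=3$ | $10\beta_A/3$ | $2\beta_B+\theta\beta_AJ_3(m)$ |
| $d\ge4$ | $0$ | $0$ |

For $d\ge4$, use $1-\chi(\tau,t)=a(t)\int_\tau^tk_A\le C(t-\tau)/t$. All three integral terms are then $O(t^{-1}\log t)$.

For $d\le3$, put $\beta_i=1$ when $d=2$. In both dimensions,
$$tW_i(t)\Big(\frac d{2\pi r_it}\Big)^{d/2}=\beta_i\varepsilon\,(1+O(\varepsilon)).$$
Lemma 7 and $(1/a)'=k_A$ give $tak_A=1+O(\varepsilon^c)$ and $taw_B=\theta+O(\varepsilon^c)$.

The regions where $\tau$ or $\tau'$ is less than $t\sqrt\varepsilon$ contribute $O(\varepsilon^{3/2})$, because the heat kernels there are $O(t^{-d/2})$. Elsewhere we may make the following replacements, each with relative error $O(\varepsilon^c)$:
$$w_i(\tau)\to W_i(t),\qquad 1-\chi(\tau,t)^n\to1-(\tau/t)^n,\qquad\chi(\tau',\tau)\to\tau'/\tau.$$
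We may also replace $p_v(0)$ by $(d/(2\pi v))^{d/2}$. The difference is $O(v^{-d/2-1/4})$, which contributes $O(\varepsilon t^{-1/4})$; the singularities remain integrable because $d/2+1/4<2$.

Rescaling $\tau$ by $t$, and $\tau'$ by $\tau$, now gives
$$f_A=\beta_A\int_0^1\frac{1-x^2}{(1-x)^{d/2}}\,dx,\qquad f_B=\beta_B\int_0^1(1-x)^{1-d/2}\,dx+\theta\beta_AJ_d(m).$$
These are the values in the table.

### Inverting the equation

Put $\bar w_i(t)=W_i(t)(1+f_i\varepsilon(t))$. Then $|\bar w_i'|\le C\varepsilon/(tg)$, and
$$\frac{\bar w_i(t)}{\Lambda_i}+\int_{t_0}^tp^i(t-\tau)\bar w_i(\tau)\,d\tau=\frac{\bar w_i(t)}{W_i(t)}+O(\varepsilon^2)=1+f_i\varepsilon+O(\varepsilon^2).$$
Indeed, the error from $\tau\ge t/2$ is at most $C\varepsilon(tg)^{-1}\int_0^tv\,p^i(v)\,dv$. The error from $\tau\le t/2$ is at most $Ct^{-d/2}\big(1+\int_{t_0}^t\tau|\bar w_i'(\tau)|\,d\tau\big)$. Both are $O(\varepsilon^2)$.

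Let $z_i=(w_i-\bar w_i)\mathbf 1_{[t_0,\infty)}$ and $\psi_i=z_i/\Lambda_i+p^i*z_i$. By (21), $\psi_i=O(\varepsilon^y)$, and it vanishes before $t_0$. By (4), $Q_i*\psi_i=1*z_i$. Splitting this convolution at $t/2$ and using Lemma 1 gives
$$\int_{t_0}^t(w_i-\bar w_i)=O\big(t\,\varepsilon^y/g\big).\tag{22}$$

Define $\bar a$ by $1/\bar a(t)=1+\frac12\int_{t_0}^t\bar w_A$. Since $(1/a)'=w_A/2$, (22) gives
$$a=\bar a\,(1+O(\varepsilon^y)).\tag{23}$$
Next use $-b'/b=aw_B$. Replace $a$ by $\bar a$ using (23). Then replace $w_B$ by $\bar w_B$, integrating by parts with (22) and $|\bar a'|\le Cg/t^2$. For all $t'\ge t$,
$$\log\frac{b(t)}{b(t')}=\int_t^{t'}\bar a\,\bar w_B+O\Big(\int_t^\infty\varepsilon(\tau)^y\,\frac{d\tau}\tau\Big).\tag{24}$$

### The three cases

**Dimension $2$.** By (3),
$$\bar w_i=\frac{\pi r_i}{\log t+\ell_i+O(\varepsilon)},\qquad\ell_i=\frac{\pi r_i}{\Lambda_i}+\log(8r_i)+\gamma_E-f_i.$$
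Hence
$$\bar a=\frac{\log t+\ell_A-1+O(\varepsilon)}{\pi D_At},\qquad \bar a\,\bar w_B=\frac\theta t-\frac{\theta(\ell_B-\ell_A+1)}{t\log t}+O\Big(\frac{\varepsilon^2}t\Big).$$
The formula for $a$ follows from (23), because $y>1$.

Substituting $f_A$ and $f_B$ gives $\theta(\ell_B-\ell_A+1)=\alpha$. By (24), the function $\log\big(b(t)\,t^\theta(\log t)^{-\alpha}\big)$ converges to a finite limit, with error $O((\log t)^{1-y})$. This proves Theorem 1 for finite rates, including $C_*>0$.

**Dimension $3$.** Here $W_i(t)=W_i(1+2\beta_it^{-1/2}+O(1/t))$. So $\bar w_i=W_i(1+\omega_it^{-1/2}+O(1/t))$, with
$$\omega_A=\tfrac{16}3\beta_A,\qquad\omega_B=4\beta_B+\theta\beta_AJ_3(m).$$
It follows that
$$\bar a=\frac2{W_At}\Big(1-\frac{2\omega_A}{\sqrt t}+O\Big(\frac{\log t}t\Big)\Big),\qquad\bar a\,\bar w_B=\frac\theta t\Big(1+\frac{\omega_B-2\omega_A}{\sqrt t}+O\Big(\frac{\log t}t\Big)\Big).$$
Now (23) and (24) give Theorem 2(a).

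**Dimensions $d\ge4$.** Here $\bar w_i=W_i+O(1/t)$. So (23) and (24) give (1), with $c_0>0$ and relative errors $O(t^{-\kappa y})$. Both $\kappa$ and $y$ may be taken arbitrarily close to $1$. This gives Theorem 2(b).

### Infinite rates

Use the ordering construction, with finitely many particles before each given one. Give each pair an independent exponential threshold. The pair reacts when the time it has spent together, while both are alive, reaches this threshold divided by its reaction rate.

Let one or both rates tend to infinity. By induction along the ordering, every removal time converges almost surely to the removal time in the model with those reactions instantaneous. Only finitely many free paths meet $Y$ by time $t$. The number of free paths at the origin at time $t$ is integrable. So $a(t)$ and $b(t)$ converge for each fixed $t>0$, by dominated convergence.

The lower bound in Lemma 4 and the estimates (23) and (24) are uniform in these rates. All the explicit coefficients are continuous in $1/\lambda_A$ and $1/\lambda_B$. These estimates therefore pass to the limit, and the three calculations above apply unchanged. This completes the proof of both theorems. ∎
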